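\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\gV}{\mathfrak{V}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\renewcommand{\Re}{\operatorname{Re}}

\title[Location of the magnetic ground state]{Location of the ground state of the magnetic Laplacian in polyhedral bodies}
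\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study where the ground state of the Neumann magnetic Laplacian lives in a convex polytope when the field is constant and large. We prove that it concentrates at vertices in every simplex, in every dimension and for every nonzero field. The same holds in every product of simplices, outside an explicit set of fields. We also determine the fields for which a trihedral cone without obtuse face angle has a bound state, which settles the cases of the octant and the cube. In the opposite direction, every simple polyhedron of $\R^3$ other than the tetrahedron has a convex realization in which, for an open set of fields, the ground state spreads along an edge. Thus convexity, which forces concentration at corners in the plane, does not do so in space. The positive results come from a cutting principle for model problems that requires no information on their eigenfunctions.
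\end{abstract}

\maketitle
\tableofcontents

\section{Introduction. Main results}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded convex domain and let $\bA$ be an affine vector potential, so that its magnetic field $\bB$ is constant. For $h>0$, let $\lambda_h=\lambda_h(\bB,\Omega)$ be the smallest eigenvalue of the problem
\begin{equation}\label{eq:pb}
\begin{cases}
(-ih\nabla+\bA)^2\psi_h=\lambda_h\psi_h&\text{in }\Omega,\\
\mathbf n\cdot(-ih\nabla+\bA)\psi_h=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
and let $\psi_h$ be any associated eigenfunction, normalized in $L^2(\Omega)$. Small $h$ corresponds to a large field. In dimensions $2$ and $3$, \eqref{eq:pb} is the linearization of the Ginzburg--Landau equation at the normal state. The eigenvalue tells at which field superconductivity appears, and the eigenfunction tells where \cite{FH}.

For three-dimensional polyhedral domains, Bonnaillie-No\"el, Dauge and Popoff \cite{BDP} proved that $\lambda_h/h$ converges to
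\begin{equation}\label{eq:E}
\sE(\bB,\Omega)=\min_{x\in\overline\Omega}E(\bB,\Pi_x),
\end{equation}
where $E(\bB,\Pi_x)$ is the ground energy of the model problem on the tangent cone $\Pi_x$. From now on $\Omega$ is a convex polytope with set of vertices $\gV$. We compare \eqref{eq:E} with
\begin{equation}\label{eq:E*}
\sE^*(\bB,\Omega)=\min_{x\in\overline\Omega\setminus\gV}E(\bB,\Pi_x).
\end{equation}
The location of the ground state depends on whether the strict inequality
\begin{equation}\label{eq:gap}
\sE(\bB,\Omega)<\sE^*(\bB,\Omega)
\end{equation}
holds. If it does, there are, for each $\delta>0$, constants $c,C>0$ such that for small $h$
\begin{equation}\label{eq:conc}
|\lambda_h-h\sE(\bB,\Omega)|\le C\re^{-c/\sqrt h},\qquad
\int_{\dist(x,\gV)>\delta}|\psi_h|^2\rd x\le C\re^{-c/\sqrt h}.
\end{equation}

In the plane, \eqref{eq:gap} holds for every convex polygon, by a recent theorem of Kachmar and Sundqvist \cite{KS}. In space it was known for cuboids in certain fields tangent to a face \cite{Pan} and for bodies with a very sharp corner \cite{BDPR}. To our knowledge it was open for a cube in an oblique field.

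\subsection{Vertex states and edge states}
We prove the following results.

\begin{enumerate}
\item[a)] \emph{Simplices.} If $\Omega$ is any simplex of $\R^n$ and $\bB\ne0$, then \eqref{eq:gap} and \eqref{eq:conc} hold. They also hold in every affine image of a product of simplices, outside an explicit set of fields (Theorem \ref{T:simplex}). In $\R^3$ this covers all tetrahedra in all nonzero fields. It also covers all triangular prisms and all parallelepipeds, provided the field is not normal to two parallel faces.

\item[b)] \emph{Cones.} A simplicial cone whose edges make angles $\le\frac\pi2$ with each other has a bound state as soon as none of its edges lies in $\ker\bB$. In $\R^3$ we determine exactly when the bound state is absent (Theorem \ref{T:cone}). In particular, \eqref{eq:gap} holds in a cube if and only if the field is not parallel to an edge.

\item[c)] \emph{Other shapes.} Call a polyhedron of $\R^3$ simple if three faces meet at each vertex. Every simple convex polyhedron other than a tetrahedron is combinatorially equivalent to a convex polyhedron in which \eqref{eq:gap} fails for an open set of fields. For these fields the ground state spreads along an edge, and
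\[
ch^2\le\lambda_h-h\sE(\bB,\Omega)\le Ch^2
\]
(Theorem \ref{T:edge}). The same examples show that the angle $\frac\pi2$ in b) is optimal.
\end{enumerate}

Together, a) and c) give a classification. \emph{Among the combinatorial types of simple convex polyhedra of $\R^3$, the tetrahedron is the only one in all of whose realizations the ground state concentrates at vertices for almost every field.} We do not decide the question for polyhedra that are not simple, such as the octahedron.

Statements a) and b) are consequences of one inequality (Theorem \ref{T:cut}). In its simplest form it says that, if $\xi_1+\dots+\xi_m=0$ and $\bB\xi_1\ne0$, the ground energy of a model cone $\Pi$ is strictly lowered by one of the cuts $\Pi\cap\{\xi_j\cdot x>t\}$. In a simplex we take for $\xi_j$ the gradients of the barycentric coordinates.

\subsection{Contents of the paper}
Section \ref{S:art} reviews earlier work. Section \ref{S:poly} introduces the tangent cones and deduces \eqref{eq:conc} from \eqref{eq:gap}. The cutting principle is proved in Section \ref{S:cut} and applied in Section \ref{S:vertex}, where a) and b) are obtained. Section \ref{S:edge} contains the proof of c). Standard tools are collected in the Appendix.

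\subsection{Notations}
The field is the antisymmetric matrix $\bB=(B_{jk})$ with $B_{jk}=\partial_jA_k-\partial_kA_j$. When $n=3$ we identify it with the vector $\curl\bA$, which spans $\ker\bB$ if $\bB\neq0$. We set
\[
P=-i\nabla+\bA,\qquad\text{so that}\qquad[P_j,P_k]=-iB_{jk}.
\]
Scalar products are antilinear in the first argument. For an open set $\cO$, the form domain $H^1_\bA(\cO)$ consists of the $u\in L^2(\cO)$ with $Pu\in L^2(\cO)$. Its norm is given by $\|u\|_1^2=\|Pu\|^2+\|u\|^2$, and functions with bounded support are dense in it. The ground energy is
\[
E(\bB,\cO)=\inf_{0\ne u\in H^1_\bA(\cO)}\frac{\|Pu\|^2}{\|u\|^2}.
\]
A translation followed by a gauge transform commutes with $P$, so $E(\bB,\cO)$ is invariant under translations of $\cO$. By scaling,
\begin{equation}\label{eq:scal}
\lambda_h(\bB,\Omega)=h\,E(\bB,L\Omega),\qquad L=h^{-1/2}.
\end{equation}
Once a number $E$ has been specified, we write
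\begin{equation}\label{eq:Q}
Q_\cO(u,v)=\int_\cO\big(\overline{Pu}\cdot Pv-E\,\overline uv\big)\rd x,\qquad Q_\cO(u)=Q_\cO(u,u).
\end{equation}
Finally, $\Theta_0\simeq0.59$ is the ground energy of the half-plane with unit field.

\section{State of the art}\label{S:art}

We only discuss results on the existence of bound states for model cones.

\subsection{Dimension 2}
On a sector of opening $\alpha$ with unit field, the essential spectrum starts at $\Theta_0$. Jadallah \cite{Ja} and Pan \cite{Pan} found a bound state for $\alpha=\frac\pi2$. Bonnaillie \cite{Bo} treated all $\alpha\le\frac\pi2$ and described the limit $\alpha\to0$. The range was enlarged by Exner, Lotoreichik and P\'erez-Obiol \cite{ELP}, and Kachmar and Sundqvist \cite{KS} reached every $\alpha<\pi$. The consequences of such bound states for polygons are developed in \cite{BD}.

\subsection{Dimension 3}

\subsubsection{Wedges}
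The energy of a wedge is at most that of its faces, and the latter is at least $\Theta_0|\bB|$. Popoff \cite{Po} proved that, when the first inequality is strict, the energy is attained by a plane wave along the edge with an exponentially decaying profile. This is recalled in \cite[Lemma 4.10]{BDP}.

\subsubsection{Cones}
The essential spectrum of a polyhedral cone starts at the lowest energy of its edges \cite[Proposition 4.15]{BDP}. The dichotomy theorem \cite[Theorem 4.7]{BDP}, extended to corner domains in \cite{BDPm}, treats both the presence and the absence of a bound state, without deciding which occurs. Two families of examples were known.

For the octant, Pan \cite{Pan} showed that there is a bound state if the field is tangent to a face but not to an edge, and none if it is tangent to an edge. For cones with a small section, bound states were obtained by Bonnaillie-No\"el, Dauge, Popoff and Raymond \cite{BDPR}.

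\subsection{Origin of the methods}
A state at threshold that violates the boundary condition can be deformed into a state of lower energy. This idea underlies the results on right angles quoted above, and it is familiar from waveguides \cite{GJ}. It enters Section \ref{SS:neumann}. What we add is an average over all positions of the cut and over a balanced family of directions, which gives the right sign for every field. In Section \ref{S:edge}, the projection on a transverse ground state is a classical Born--Oppenheimer argument, and the polyhedra are built with the theorems of Tutte and Steinitz.

\section{Polytopes and their tangent cones}\label{S:poly}

Let $\Omega$ be a bounded open convex polytope. Near $x\in\overline\Omega$ it coincides with $x+\Pi_x$, where the cone $\Pi_x$ depends only on the relatively open face $F$ containing $x$. We also denote this cone by $\Pi_F$.

Suppose that $F'\subset\overline F$. Any bounded part of $\Pi_F$ can be translated along $F$ into a region where $\Pi_F$ and $\Pi_{F'}$ coincide. Hence
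\begin{equation}\label{eq:mono}
E(\bB,\Pi_{F'})\le E(\bB,\Pi_F).
\end{equation}
So the minimum \eqref{eq:E} is attained at a vertex, and the minimum \eqref{eq:E*} on an edge. Likewise, for a convex polyhedral cone $\Pi$ containing no line, we let $\sE^*(\bB,\Pi)$ be the minimum of $E(\bB,\Pi_\be)$ over the edges $\be$ of $\Pi$.

\begin{lemma}\label{L:loc}
\emph{(i)} Let $Z\subset\overline\Omega$ be compact, and assume that $E(\bB,\Pi_x)\ge m$ on $Z$. There is a constant $C$ such that $\|Pu\|^2\ge(m-CL^{-2})\|u\|^2$ for all $L>0$ and all $u\in H^1_\bA(L\Omega)$ supported in $LZ$.

\emph{(ii)} Let $\Pi$ be a convex polyhedral cone containing no line. Its essential spectrum starts at $\sE^*(\bB,\Pi)$. If $E(\bB,\Pi)<\sE^*(\bB,\Pi)$, then $E(\bB,\Pi)$ is an eigenvalue and its eigenfunctions decay exponentially.
\end{lemma}

\begin{proof}
For (i), cover $Z$ by finitely many balls, centered at points $x\in Z$, in which $\Omega$ coincides with $x+\Pi_x$. Dilate a subordinate partition of unity by $L$ and use \eqref{eq:IMS}.

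The proof of (ii) given in \cite[\S4.7]{BDP} works in any dimension. A partition of unity that is homogeneous of degree $0$ gives $\|Pu\|^2\ge(\sE^*(\bB,\Pi)-CR^{-2})\|u\|^2$ when $u$ vanishes in the ball $\cB(0,R)$. Translation along an edge shows that this bound is sharp as $R\to\infty$. Persson's lemma and Agmon's estimate then apply.
\end{proof}

\begin{proposition}\label{P:conc}
Inequality \eqref{eq:gap} implies \eqref{eq:conc}.
\end{proposition}

\begin{proof}
Write $\sE$ and $\sE^*$ for the two sides of \eqref{eq:gap}. Let $\Lambda=\lambda_h/h$, and let $u$ be the normalized ground state on $L\Omega$ corresponding to $\psi_h$.

At a vertex $v$ of lowest energy we have $E(\bB,\Pi_v)=\sE<\sE^*\le\sE^*(\bB,\Pi_v)$. Cut off the eigenfunction given by Lemma \ref{L:loc}(ii) at a distance from $v$ proportional to $L$. Then \eqref{eq:id2} gives $\Lambda\le\sE+C\re^{-cL}$.

Next let $g=\re^{\gamma d}-1$ with $d=(\dist(\cdot,L\gV)-\delta L/2)_+$. By Lemma \ref{L:loc}(i) and \eqref{eq:id2},
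\[
(\sE^*-CL^{-2})\|gu\|^2\le\Lambda\|gu\|^2+\gamma^2\|(g+1)u\|^2\le(\Lambda+2\gamma^2)\|gu\|^2+2\gamma^2.
\]
If $4\gamma^2\le\sE^*-\sE$, then $\|gu\|$ stays bounded. This is the second estimate in \eqref{eq:conc}.

Finally, apply \eqref{eq:id2} to fixed cut-offs $\chi_v(\cdot/L)$ that are supported near the vertices and equal to $1$ close to them. The decay just proved gives $\Lambda\ge\sE-C\re^{-cL}$.
\end{proof}

\section{A cutting principle for model problems}\label{S:cut}

We call \emph{simple cone} a set of the form
\[
\Pi=\{x\in\R^n:\ \nu_i\cdot x>0,\ 1\le i\le d\},
\]
where $0\le d\le n$ and the vectors $\nu_i$ are linearly independent. Completing the $\nu_i$ into a basis shows that $\Pi$ is tiled by translates of one parallelepiped.

\begin{theorem}\label{T:cut}
Let $\Pi$ be a simple cone, and let $\xi_1,\dots,\xi_m\in\R^n$ satisfy
\begin{equation}\label{eq:bal}
\eta:=-(\xi_1+\dots+\xi_m)\in\overline\Pi\qquad\text{and}\qquad\bB\xi_1\ne0.
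\end{equation}
Then there exist $j\in\{1,\dots,m\}$ and $t\in\R$ such that $\Pi\cap\{\xi_j\cdot x>t\}$ is not empty and
\[
E\big(\bB,\Pi\cap\{\xi_j\cdot x>t\}\big)<E(\bB,\Pi).
\]
\end{theorem}

\noindent$\bullet$ \emph{Outline of the proof.}
Take $E=E(\bB,\Pi)$ in \eqref{eq:Q} and write $Q=Q_\Pi$. We argue by contradiction, so we assume that the form \eqref{eq:Q} is nonnegative on every cut.

The energies of an almost minimizer on the cuts, integrated over $t$ and summed over $j$, have a total that is almost zero. So the function almost minimizes on a typical cut as well, and it almost satisfies the Neumann condition on the hyperplanes $\xi_1\cdot x=t$. In the limit we obtain a solution annihilated by $\xi_1\cdot P$, which the commutation relations forbid.

\medskip
For $R\ge1$, Lemma \ref{L:almost} provides $u=u_R\in H^1_\bA(\Pi)$, supported in a ball $\cB(x_R,R)$, with
\begin{equation}\label{eq:almost}
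\|u\|=1,\qquad0\le Q(u)\le CR^{-2}.
\end{equation}
Throughout this section, $C$ does not depend on $R$. The Cauchy--Schwarz inequality for $Q$ gives
\begin{equation}\label{eq:CS}
|Q(u,v)|\le CR^{-1}Q(v)^{1/2}\le CR^{-1}\|v\|_1,\qquad v\in H^1_\bA(\Pi).
\end{equation}
With $M=2+\max_j|\xi_j|$, we set
\[
\ell_j(x)=\xi_j\cdot(x-x_R)+MR,\qquad Q_j^t=Q_{\Pi\cap\{\ell_j>t\}}.
\]
On the ball $\cB(x_R,R)$ we have $2\le\ell_j\le CR$. By assumption, all the forms $Q_j^t$ are nonnegative.

\subsection{Average over the cuts}
Let $g=\ell_1+\dots+\ell_m$, so that $\nabla g=-\eta$. By Fubini's theorem and \eqref{eq:id1},
\[
\sum_{j=1}^m\int_0^\infty Q_j^t(u)\rd t=\int_\Pi g\,\big(|Pu|^2-E|u|^2\big)
=\Re Q(u,gu)+\frac12\int_\Pi\eta\cdot\nabla|u|^2.
\]
Since $\eta\in\overline\Pi$, the outer normal $\mathbf n$ satisfies $\eta\cdot\mathbf n\le0$ on $\partial\Pi$. Hence the last integral is nonpositive.

We have $\|g^2u\|_1\le CR^2$, so \eqref{eq:id2} and \eqref{eq:CS} give
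\[
Q(gu)=\Re Q(u,g^2u)+|\eta|^2\le CR.
\]
Using \eqref{eq:CS} once more, we find $|Q(u,gu)|\le CR^{-1/2}$. All terms in the sum over $j$ are nonnegative, and therefore
\begin{equation}\label{eq:avg}
\int_0^\infty Q_1^t(u)\rd t\le CR^{-1/2}.
\end{equation}

\subsection{An approximate Neumann condition}\label{SS:neumann}
Let $X=\xi_1\cdot P$, and let $\theta(s)=(1-s)_+$ for $s\ge0$. Given $v\in H^1_\bA(\Pi)$, define $v_t=\theta(\ell_1-t)\,v$ on $\Pi\cap\{\ell_1>t\}$. Then
\[
Pv_t=\theta(\ell_1-t)Pv-i\theta'(\ell_1-t)\,\xi_1v.
\]
At a given point this vanishes for $t$ outside an interval of length $1$. Since $E\ge0$, it follows that
\begin{equation}\label{eq:vt}
\int_0^\infty Q_1^t(v_t)\rd t\le C\|v\|_1^2.
\end{equation}
On the support of $u$ we have $\ell_1\ge2$, so there
\[
\int_0^{\ell_1}\theta(\ell_1-t)\rd t=\frac12,\qquad\int_0^{\ell_1}\theta'(\ell_1-t)\rd t=-1.
\]
Fubini's theorem now gives
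\[
\int_0^\infty Q_1^t(u,v_t)\rd t=\tfrac12Q(u,v)+i\langle Xu,v\rangle.
\]
Apply the Cauchy--Schwarz inequality to each form $Q_1^t$, and then in the variable $t$. By \eqref{eq:avg} and \eqref{eq:vt}, the left side is at most $CR^{-1/4}\|v\|_1$ in modulus. Together with \eqref{eq:CS}, this proves
\begin{equation}\label{eq:weak}
|Q(u,v)|+|\langle Xu,v\rangle|\le CR^{-1/4}\|v\|_1,\qquad v\in H^1_\bA(\Pi).
\end{equation}

\subsection{Conclusion}
Let $(\cC_k)$ be a tiling of $\Pi$ by translates of an open parallelepiped $\cC$. Let $r_k$ be the sum of the norms of the functionals $Q(u,\cdot)$ and $\langle Xu,\cdot\rangle$ on $(C_0^\infty(\cC_k),\|\cdot\|_1)$. These spaces are mutually orthogonal, so \eqref{eq:weak} implies $\sum_kr_k^2\le CR^{-1/2}$. With \eqref{eq:almost} we obtain
\[
\sum_k\Big(\|Pu\|^2_{L^2(\cC_k)}+R^{1/2}r_k^2\Big)\le C\sum_k\|u\|^2_{L^2(\cC_k)}.
\]
Hence there is a cell on which $u\ne0$ and the same inequality holds without the sums. Move this cell onto $\cC$ by a translation and a gauge transform, and normalize the resulting function in $L^2(\cC)$.

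As $R\to\infty$, these functions stay bounded in $H^1(\cC)$. By Rellich's theorem, a subsequence converges in $L^2(\cC)$ to some $\psi$ with $\|\psi\|=1$. In the sense of distributions on $\cC$, the limit satisfies
\[
(P^2-E)\psi=0\qquad\text{and}\qquad X\psi=0.
\]
Let $\zeta=\bB^\top\xi_1$, which is nonzero by \eqref{eq:bal}. The commutation relations give
\[
[X,P^2]=-2i\,\zeta\cdot P,\qquad[X,\zeta\cdot P]=-i|\zeta|^2.
\]
The first identity yields $\zeta\cdot P\psi=0$, and then the second yields $\psi=0$. This contradiction proves Theorem \ref{T:cut}.\qed

\section{Vertex states}\label{S:vertex}

In the applications, $\Pi$ is the tangent cone along an edge. It is defined by $n-1$ independent normals $\nu_i$, and two kinds of cuts occur.
\begin{itemize}
\item A cut by a positive multiple of some $\nu_i$ is a translate of $\Pi$. It has the same energy as $\Pi$, so it cannot be the cut provided by Theorem \ref{T:cut}.
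\item A cut by a vector $\xi$ independent of the $\nu_i$ is a translate of $\Pi\cap\{\xi\cdot x>0\}$. Its energy does not depend on $t$.
\end{itemize}

\subsection{Simplices and their products}
We call $\Omega$ a \emph{product of simplices} if it is the image of $T_1\times\dots\times T_p$ under an affine isomorphism, where $T_k$ is a simplex of dimension $n_k\ge1$. The barycentric coordinates of $T_k$ then define affine functions $b_{k,0},\dots,b_{k,n_k}$ on $\R^n$. Their sum is $1$, and $\Omega$ is the set where all the $b_{k,j}$ are positive. Let $V_k$ be the span of $\nabla b_{k,0},\dots,\nabla b_{k,n_k}$. We have $\R^n=V_1\oplus\dots\oplus V_p$.

\begin{theorem}\label{T:simplex}
Let $\Omega$ be a product of simplices, and assume that no $V_k$ is contained in $\ker\bB$. Then every edge $\be$ has an endpoint $v$ such that
\[
E(\bB,\Pi_v)<E(\bB,\Pi_\be).
\]
Consequently \eqref{eq:gap} and \eqref{eq:conc} hold. If $\Omega$ is a simplex, they hold for every $\bB\ne0$.
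\end{theorem}

\begin{proof}
The edge $\be$ is the product of an edge of one factor $T_k$ with vertices of the other factors. Number the coordinates of $T_k$ so that $b_{k,0}$ and $b_{k,1}$ are those that do not vanish on $\be$. Set $\xi_j=\nabla b_{k,j}$ for $0\le j\le n_k$.

The $\xi_j$ add up to $0$, and one of them lies outside $\ker\bB$. So Theorem \ref{T:cut} applies to the simple cone $\Pi_\be$. For $j\ge2$, the vector $\xi_j$ is one of the inner normals of $\Pi_\be$, and its cuts do not lower the energy. Hence the energy is lowered by a cut with $j=0$ or $j=1$. Such a cut is a translate of the tangent cone at an endpoint of $\be$.

Applying this to an edge of lowest energy gives \eqref{eq:gap}, and Proposition \ref{P:conc} gives \eqref{eq:conc}. For a simplex we have $p=1$ and $V_1=\R^n$.
\end{proof}

In $\R^3$ the kernel of a nonzero field is a line, so only a factor of dimension $1$ can violate the assumption. This gives the following.

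\begin{corollary}\label{C:3D}
Let $n=3$ and $\bB\ne0$. Then \eqref{eq:gap} and \eqref{eq:conc} hold in every tetrahedron. They hold in every triangular prism, right or oblique, and in every parallelepiped, provided $\bB$ is not normal to two parallel faces.
\end{corollary}

By a theorem of Coxeter \cite{Co}, every convex polytope without obtuse dihedral angle is a product of simplices. Theorem \ref{T:simplex} therefore covers all of these. It also covers simplices with angles arbitrarily close to $\pi$.

The same argument restricts the edges that can carry the ground state of any convex polyhedron.

\begin{proposition}\label{P:edge}
Let $\be$ be an edge of a convex polyhedron of $\R^3$ with two trihedral endpoints. Assume that, in each of the two faces containing $\be$, the angles at these endpoints add up to at most $\pi$. Assume also that $\bB\ne0$ is not normal to both faces that end $\be$. Then $E(\bB,\Pi_\be)>\sE(\bB,\Omega)$.
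\end{proposition}

\begin{proof}
Place an endpoint at the origin, and let $\nu_\pm$ be the inner normals of $\Pi_\be$. Let $\xi_0,\xi_1$ be inner normals of the two end faces, scaled so that their components along $\be$ are $1$ and $-1$. Then $\xi_0+\xi_1+\kappa_+\nu_++\kappa_-\nu_-=0$ for some real $\kappa_\pm$.

The segment through $x$ parallel to $\be$ and joining the two end planes has length $|\be|-\kappa_+\nu_+\cdot x-\kappa_-\nu_-\cdot x$. So the condition on the angles means that $\kappa_\pm\ge0$. Apply Theorem \ref{T:cut} to the nonzero vectors among $\xi_0$, $\xi_1$ and $\kappa_\pm\nu_\pm$.
\end{proof}

\subsection{Cones without obtuse angle}
Theorem \ref{T:simplex} does not say which vertices have a bound state. The next result concerns a single cone.

\begin{theorem}\label{T:cone}
Let $\Pi$ be the open cone generated by a basis $e_1,\dots,e_n$ of $\R^n$ such that $e_i\cdot e_j\ge0$ for all $i,j$.
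\begin{enumerate}
\item[(i)] If no $e_j$ belongs to $\ker\bB$, then $E(\bB,\Pi)<\sE^*(\bB,\Pi)$. Thus $E(\bB,\Pi)$ is a discrete eigenvalue.
\item[(ii)] Let $n=3$ and $\bB\ne0$. Then $E(\bB,\Pi)=\sE^*(\bB,\Pi)$ if and only if one of the $e_j$ is parallel to $\bB$ and orthogonal to the other two.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(\nu_i)$ be the dual basis. The tangent cone along the edge $\R_+e_j$ is
\[
\Pi_j=\{x:\ \nu_i\cdot x>0\ \text{for all}\ i\ne j\}.
\]
Fix $j$, and let $I=\{i:\ e_i\cdot e_j>0\}$, a set that contains $j$. The vectors $\xi_i=(e_i\cdot e_j)\nu_i$, $i\in I$, add up to $e_j$, and $-e_j\in\overline\Pi_j$.

If one of these vectors is outside $\ker\bB$, Theorem \ref{T:cut} applies to $\Pi_j$. The cuts with $i\ne j$ do not lower the energy, and those with $i=j$ are translates of $\Pi$. Hence $E(\bB,\Pi)<E(\bB,\Pi_j)$. If all of them are in $\ker\bB$, then so is their sum $e_j$. This proves (i).

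When $n=3$, the kernel is a line, so the second case also forces $I=\{j\}$. This proves the ``only if'' part of (ii). Conversely, let $\Pi=\R_+\times S$ be an orthogonal product with $\bB$ along the first factor. Separation of variables shows that $\Pi$ and $\R\times S$ have the same ground energy.
\end{proof}

\begin{corollary}
The octant $\R_+^3$ has a bound state below its essential spectrum if and only if $\bB$ is not parallel to a coordinate axis. In a rectangular cuboid, \eqref{eq:gap} holds if and only if $\bB$ is not parallel to an edge.
\end{corollary}

\section{Edge states}\label{S:edge}

In this section $n=3$. We show that Corollary \ref{C:3D} for tetrahedra has no counterpart for any other simple combinatorial type.

\begin{theorem}\label{T:edge}
Let $\Omega_0$ be a simple convex polyhedron that is not a tetrahedron. There exist a convex polyhedron $\Omega$ combinatorially equivalent to $\Omega_0$, an edge $\be$ of $\Omega$, and a nonempty open set $\mathcal U$ of fields, such that for each $\bB\in\mathcal U$:
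\begin{enumerate}
\item[(i)] $\sE(\bB,\Omega)=\sE^*(\bB,\Omega)=E(\bB,\Pi_\be)$.
\item[(ii)] There are $c,C>0$ such that $ch^2\le\lambda_h-h\sE(\bB,\Omega)\le Ch^2$ for small $h$.
\item[(iii)] For each $\delta>0$, the integral of $|\psi_h|^2$ over $\{\dist(x,\be)>\delta\}$ is $O(h)$. Moreover, there is a constant $C$ such that, for small $h$ and every ball $\cB$ of any radius $r$,
\[
\int_{\Omega\cap\cB}|\psi_h|^2\rd x\le C(r+h).
\]
\end{enumerate}
\end{theorem}

By (iii), every limit of the measures $|\psi_h|^2\rd x$ is carried by $\be$ and has a bounded density with respect to length. By (ii), the upper bound
\begin{equation}\label{eq:BDPup}
\lambda_h\le h\sE(\bB,\Omega)+Ch^2,
\end{equation}
proved in \cite[\S6.5]{BDP} for all straight polyhedra and constant fields, is optimal.

\medskip
\noindent$\bullet$ \emph{Idea of the proof.}
We make the dihedral angle along $\be$ small and keep all other angles under control. The end faces of $\be$ are tilted by a small slope $\varepsilon$, in the direction excluded by Proposition \ref{P:edge}. For a field almost parallel to $\be$, each end then repels the edge state with a strength of order $\varepsilon$, while all attractive terms are of order $\varepsilon^2$.

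\subsection{Construction of the polyhedron}\label{SS:constr}
The graph $G$ of $\Omega_0$ is planar, $3$-connected and cubic, and it is not $K_4$. By Tutte's contraction lemma \cite[\S3.2]{Di}, it has an edge $\be$ such that $G/\be$ is $3$-connected. This edge lies on no triangle, since the third vertex would have degree $2$ in $G/\be$.

By Steinitz's theorem \cite[Lecture 4]{Zi}, $G/\be$ is the graph of a convex polyhedron $\Omega_1$. By uniqueness of the planar embedding, its faces correspond to those of $G$. One vertex $v$ of $\Omega_1$ has degree four and the others have degree three. Number the faces at $v$ cyclically, so that faces $2$ and $4$ are those that contained $\be$.

Let $g_1,\dots,g_4$ be affine functions that are positive on $\Omega_1$ and vanish on these faces. The cone at $v$ has a convex quadrilateral section, so we can scale them to have $g_1+g_3=g_2+g_4=:g$. This function is positive on $\overline\Omega_1\setminus\{v\}$. The projective map
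\[
(y,s,z_2)=\Big(\frac{g_1}g,\ \frac1g,\ \frac{g_2-g_4}g\Big)
\]
sends $v$ to infinity. It maps $\Omega_1$ onto a capped rectangular tube
\[
\Omega_\infty=\{0<y<1,\ |z_2|<1,\ s>p(y,z_2)\},
\]
where $p$ is convex and piecewise affine. All vertices of $\Omega_\infty$ are trihedral.

For $D$ large and $0<\varepsilon<D^{-2}$, set $z_1=D-s$ and $z=(z_1,z_2)$. We take $(y,z_1,z_2)$ as Euclidean coordinates and define
\[
\Omega=\{-\varepsilon z_1<y<1+\varepsilon z_1,\ \ |z_2|<z_1/D,\ \ D-z_1>p(y,z_2)\}.
\]
Near the cap, the four lateral planes of $\Omega$ converge to those of $\Omega_\infty$ as $D\to\infty$. The vertices of the cap persist because they are trihedral. At the other end, the tube is now closed by the edge $\be=(0,1)\times\{0\}$, which is common to faces $2$ and $4$. Hence $\Omega$ has the graph $G$.

Let $S=\{|z_2|<z_1/D\}$, a sector of opening $\alpha=2\arctan(1/D)$, and let
\[
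K_L=\{(y,z):\ z\in S,\ -\varepsilon z_1<y<L+\varepsilon z_1\}.
\]
Then $L\Omega$ coincides with $K_L$ in the region $z_1<LD/2$.

The tangent cones of $\Omega$ at points outside $\overline\be$ converge to those of $\Omega_\infty$ as $D\to\infty$. By Lemma \ref{L:pos}, there is $c_0\in(0,\Theta_0)$, independent of large $D$ and of $\varepsilon$, such that
\begin{equation}\label{eq:c0}
E(\bB,\Pi_x)\ge c_0\qquad\text{for }x\in\overline\Omega\setminus\overline\be\text{ and }|\bB|\ge1.
\end{equation}
We also require that plane sectors with unit field and opening in $[\frac\pi2,\frac{2\pi}3]$ have energy at least $2c_0$.

By Lemma \ref{L:sector}, we can now fix $D$ so large that $\alpha\le\frac\pi3$ and the first two eigenvalues of $S$ with unit field satisfy
\[
\mu_1<\mu_2<c_0.
\]
Let $\Phi_0$ be a normalized eigenfunction for $\mu_1$. In Sections \ref{SS:wedge} and \ref{SS:coerc}, constants may depend on $D$ but not on $\varepsilon$, $\bB$ or $L$.

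\subsection{The model problem along the edge}\label{SS:wedge}
Let $\bB=(1,\beta_1,\beta_2)$ with $|\beta|<\varepsilon$. The set $\mathcal U$ will consist of the positive multiples of these fields, and by scaling it suffices to treat $\bB$ itself. We choose
\[
\bA=(a(z),0,z_1),\qquad a(z)=\tau+\beta_1z_2-\beta_2z_1,
\]
and we write $P=(P_y,P_z)$. Let $E=E(\bB,\R\times S)$. A Fourier transform in $y$ gives
\begin{equation}\label{eq:fiber}
E=\inf_{\tau\in\R}\ \inf_{\|\Phi\|_{L^2(S)}=1}\big(\|P_z\Phi\|^2+\|a\Phi\|^2\big).
\end{equation}
Testing with $\tau=0$ and $\Phi_0$, we find $\mu_1\le E\le\mu_1+C\varepsilon^2$.

For small $\varepsilon$ we thus have $E<c_0<\Theta_0$, so $E$ is below the energies of the faces of the wedge. By \cite{Po}, as stated in \cite[Lemma 4.10]{BDP}, the infimum \eqref{eq:fiber} is attained by a pair $(\tau,\Phi)$, and $\Phi$ decays exponentially. The eigenvalue equation shows that $P_z\Phi$ does too. We fix this pair from now on.

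Minimality in $\tau$ and the gap $\mu_2>\mu_1$ give, for a suitable phase of $\Phi$,
\begin{equation}\label{eq:Phi}
\int_Sa|\Phi|^2=0,\qquad\|a\Phi\|\le C\varepsilon,\qquad\|\Phi-\Phi_0\|+\|P_z(\Phi-\Phi_0)\|\le C\varepsilon.
\end{equation}
The energy density $\rho=|P_z\Phi|^2+(a^2-E)|\Phi|^2$ has zero integral. Testing the eigenvalue equation against $z_1\Phi$ gives its first moment:
\begin{equation}\label{eq:m}
m:=\int_Sz_1\rho=-\frac12\int_S\partial_{z_1}|\Phi|^2=\frac12\sin\frac\alpha2\int_{\partial S}|\Phi|^2.
\end{equation}
The trace of $\Phi_0$ on $\partial S$ is not zero. Otherwise its extension by zero would have energy $\mu_1<1$ in the whole plane. By \eqref{eq:Phi}, it follows that $m\ge c>0$ for small $\varepsilon$.

\subsection{Lower bound near the edge}\label{SS:coerc}
In this subsection $Q=Q_{K_L}$, with the above value of $E$. Let $u\in H^1_\bA(K_L)$ have bounded support. For $0\le y\le L$ we set $f(y)=\langle\Phi,u(y,\cdot)\rangle_{L^2(S)}$, and we extend $f$ by constants to a continuous function on $\R$. Then
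\begin{equation}\label{eq:dec}
u=f(y)\Phi(z)+w,\qquad\langle\Phi,w(y,\cdot)\rangle_{L^2(S)}=0\quad\text{for }0\le y\le L.
\end{equation}

\begin{proposition}\label{P:coerc}
There is $c>0$ such that, for all small $\varepsilon$, all $L\ge1$ and all such $u$,
\[
Q(u)\ge c\big(\|f'\|^2+\varepsilon|f(0)|^2+\varepsilon|f(L)|^2+\|w\|_1^2\big).
\]
\end{proposition}

\begin{proof}
For fixed $z$, the section of $K_L$ is an interval of length at least $1$. On it, any function $v$ satisfies $|\partial_y|v||\le|P_yv|$, and hence
\begin{equation}\label{eq:trace}
\sup_y|v(y,z)|^2\le2\int\big(|v|^2+|P_yv|^2\big)\rd y.
\end{equation}
In particular, the traces $v_0$ and $v_1$ of $v$ on the two end faces, seen as functions of $z$, are bounded in $L^2(S)$ by $C\|v\|_1$.

\smallskip
\emph{Step 1. The main term.} We have $P_y(f\Phi)=(-if'+af)\Phi$. In $|P_y(f\Phi)|^2$, the mixed term has zero integral over $S$, by \eqref{eq:Phi}. The density $|f|^2\rho$ contributes nothing for $0<y<L$. Each of the two remaining regions has height $\varepsilon z_1$, and $f$ is constant on it. By \eqref{eq:m},
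\begin{equation}\label{eq:diag}
Q(f\Phi)=\|f'\|^2+\varepsilon m\big(|f(0)|^2+|f(L)|^2\big).
\end{equation}

\emph{Step 2. The cross term.} Let $v$ be smooth with bounded support, and let $V(z)=\int v\rd y$ be its integral over the section. Then
\[
\int P_yv\rd y=aV-i(v_1-v_0),\qquad\int P_zv\rd y=P_zV+i\varepsilon(v_0+v_1)\binom10.
\]
The eigenvalue equation for $\Phi$, tested against $V$, therefore gives
\[
Q(\Phi,v)=i\varepsilon\langle P_{z_1}\Phi,v_0+v_1\rangle-i\langle a\Phi,v_1-v_0\rangle.
\]
By density and \eqref{eq:trace}, this holds for all $v\in H^1_\bA(K_L)$.

The orthogonality in \eqref{eq:dec} implies $\langle\Phi,P_yw\rangle_{L^2(S)}=\langle a\Phi,w\rangle_{L^2(S)}$ for $0<y<L$. The Leibniz rule then yields
\[
Q(f\Phi,w)=Q(\Phi,\overline fw)+2i\int_0^L\overline{f'}\,\langle a\Phi,w\rangle_{L^2(S)}\rd y.
\]
Using \eqref{eq:Phi} and \eqref{eq:trace}, we obtain
\begin{equation}\label{eq:cross}
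|Q(f\Phi,w)|\le C\varepsilon\big(\|f'\|+|f(0)|+|f(L)|\big)\|w\|_1.
\end{equation}

\emph{Step 3. The remainder.} Take cut-offs $\chi_1,\chi_2$, depending on $z_1/R$, such that $\chi_1^2+\chi_2^2=1$, $\chi_2=0$ for $z_1\le R$, and $\chi_1=0$ for $z_1\ge2R$.

The slices $y=\mathrm{const}$ of $K_L\cap\{z_1>R\}$ are truncated sectors $S\cap\{z_1>t\}$ with $t\ge R$. Each has two corners of opening $(\pi+\alpha)/2$, at distance $2t/D$ from each other. We separate these corners by a partition of unity in $z_2$. By \eqref{eq:IMS}, the planar energy of each slice is at least $2c_0-CR^{-2}$. So for large $R$,
\[
\|P(\chi_2w)\|^2\ge\mu_2\|\chi_2w\|^2.
\]

Now let $v=\chi_1w$ and $\sigma=\|\chi_1\Phi_0-\Phi\|$. For $0<y<L$ we have $\langle\Phi_0,v\rangle=\langle\chi_1\Phi_0-\Phi,w\rangle$ in $L^2(S)$. Hence, on each such slice,
\[
\|P_zv\|^2_{L^2(S)}\ge\mu_2\big(\|v\|^2_{L^2(S)}-\sigma^2\|w\|^2_{L^2(S)}\big).
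\]
Outside $0<y<L$, the support of $v$ has total height at most $4\varepsilon R$. By \eqref{eq:trace}, the integral of $|v|^2$ over this part is at most $8\varepsilon R(\|v\|^2+\|P_yv\|^2)$. If $8\varepsilon R\mu_2\le1$, we deduce
\[
\|Pv\|^2\ge\mu_2(1-8\varepsilon R)\|v\|^2-\mu_2\sigma^2\|w\|^2.
\]
Combining the two pieces by \eqref{eq:IMS} gives
\[
\|Pw\|^2\ge\big(\mu_2(1-8\varepsilon R-\sigma^2)-CR^{-2}\big)\|w\|^2.
\]
Here $\sigma\le\|(1-\chi_1)\Phi_0\|+C\varepsilon$. Fix $R$ large, and then take $\varepsilon$ small, so that the coefficient exceeds $(\mu_1+\mu_2)/2$. Since $E\le\mu_1+C\varepsilon^2$, we get
\begin{equation}\label{eq:rem}
Q(w)\ge c\|w\|_1^2.
\end{equation}

\emph{Step 4.} By \eqref{eq:cross} and \eqref{eq:rem},
\[
2|Q(f\Phi,w)|\le\tfrac12Q(w)+C\varepsilon^2\big(\|f'\|^2+|f(0)|^2+|f(L)|^2\big).
\]
For small $\varepsilon$, the last term is absorbed by half of \eqref{eq:diag}. The proposition follows.
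\end{proof}

\subsection{Proof of Theorem \ref{T:edge}}
We now fix $\varepsilon$ and $\bB$, and constants may depend on them.

\smallskip
\emph{Proof of} (i). A function with bounded support in the tangent cone at an endpoint of $\be$ can be viewed as a function on $K_L$, for $L$ large. By Proposition \ref{P:coerc}, both of these cones have energy at least $E$. With \eqref{eq:mono}, \eqref{eq:c0} and $E<c_0$, this proves (i), and $\sE(\bB,\Omega)=E$.

\smallskip
\emph{Proof of} (ii). We have $\sup|f|^2\le2|f(0)|^2+2L\|f'\|^2$. So Proposition \ref{P:coerc} and the exponential decay of $\Phi$ give, for $u$ as in \eqref{eq:dec},
\begin{equation}\label{eq:three}
\sup|f|^2\le CL\,Q_{K_L}(u),\qquad\|u\|^2\le CL^2Q_{K_L}(u),
\end{equation}
and
\begin{equation}\label{eq:far}
\int_{z_1>LD/8}|u|^2\le C\,Q_{K_L}(u).
\end{equation}

Now let $u\in H^1(L\Omega)$. Take cut-offs $\zeta_1,\zeta_2$, depending on $z_1/L$, such that $\zeta_1^2+\zeta_2^2=1$, $\zeta_2=0$ for $z_1\le LD/8$, and $\zeta_1=0$ for $z_1\ge LD/4$. Set $u_j=\zeta_ju$. Then $u_1$ is a function on $K_L$ with bounded support. By \eqref{eq:c0} and Lemma \ref{L:loc}(i), $Q_{L\Omega}(u_2)\ge c\|u_2\|^2$ for large $L$.

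The error term in \eqref{eq:IMS} is at most
\[
CL^{-2}\Big(\int_{z_1>LD/8}|u_1|^2+\|u_2\|^2\Big).
\]
By \eqref{eq:far}, it is absorbed for large $L$, and we obtain
\begin{equation}\label{eq:final}
Q_{L\Omega}(u)\ge\tfrac12Q_{K_L}(u_1)+c\|u_2\|^2.
\end{equation}
With \eqref{eq:three}, this gives $Q_{L\Omega}(u)\ge cL^{-2}\|u\|^2$. In view of \eqref{eq:scal}, this is the lower bound in (ii). The upper bound is \eqref{eq:BDPup}.

\smallskip
\emph{Proof of} (iii). Let $u$ be a normalized ground state on $L\Omega$. By (ii), $Q_{L\Omega}(u)\le CL^{-2}$. Write $u_1=f\Phi+w$ as in \eqref{eq:dec}. Then \eqref{eq:final}, \eqref{eq:three} and Proposition \ref{P:coerc} give
\[
\|u_2\|^2+\|w\|^2\le CL^{-2},\qquad\sup|f|^2\le CL^{-1}.
\]
The mass of $f\Phi$ in a ball of radius $rL$ is therefore at most $Cr$. Its mass at distance larger than $\delta L$ from $L\be$ is exponentially small. Since $|u|^2=|u_1|^2+|u_2|^2$ and $L^{-2}=h$, this proves (iii).\qed

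\begin{remark}
The tangent cone at the endpoint $0$ of $\be$ is generated by $(1,0,0)$ and $(-\varepsilon,1,\pm1/D)$. Its face angles are at most $\frac\pi2+\varepsilon$. By (i), it has no spectrum below its essential spectrum for any $\bB\in\mathcal U$. Since $\varepsilon$ can be arbitrarily small, the bound $\frac\pi2$ on the angles in Theorem \ref{T:cone} cannot be increased, even if one only asks for almost every field.
\end{remark}

\appendix
\section{Technical lemmas}

\subsection{Cut-off identities}
Let $Q=Q_\cO$ be the form \eqref{eq:Q}, with any real $E$. Let $u\in H^1_\bA(\cO)$, and let $g$ be a real Lipschitz function that is bounded on the support of $u$. From $P(gu)=gPu-iu\nabla g$ we get
\begin{align}
\Re Q(u,gu)&=\int_\cO g\big(|Pu|^2-E|u|^2\big)+\frac12\int_\cO\nabla g\cdot\nabla|u|^2,\label{eq:id1}\\
Q(gu)&=\Re Q(u,g^2u)+\big\||\nabla g|\,u\big\|^2.\label{eq:id2}
\end{align}
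Summing \eqref{eq:id2} over a partition of unity with $\sum_k\chi_k^2=1$ gives the IMS formula
\begin{equation}\label{eq:IMS}
Q(u)=\sum_kQ(\chi_ku)-\sum_k\big\||\nabla\chi_k|\,u\big\|^2.
\end{equation}

\begin{lemma}\label{L:almost}
Let $E=E(\bB,\cO)$. For each $R>0$ there is a normalized $u\in H^1_\bA(\cO)$, supported in a ball of radius $R$, with $Q_\cO(u)\le C_nR^{-2}$.
\end{lemma}

\begin{proof}
Choose $v\ne0$ with $Q(v)\le R^{-2}\|v\|^2$. Choose also a periodic partition of unity, with supports in balls of radius $R$ and $\sum_k|\nabla\chi_k|^2\le CR^{-2}$. By \eqref{eq:IMS},
\[
\sum_kQ(\chi_kv)\le(C+1)R^{-2}\sum_k\|\chi_kv\|^2.
\]
So one of the nonzero functions $\chi_kv$ is suitable after normalization.
\end{proof}

\subsection{Uniform positivity}
\begin{lemma}\label{L:pos}
Let $\Pi=M(\R_+^d\times\R^{n-d})$, where $M$ is a linear map with $\|M\|,\|M^{-1}\|\le K$. Then $E(\bB,\Pi)\ge c(n,K)|\bB|$ with $c(n,K)>0$.
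\end{lemma}

\begin{proof}
The change of variables $M$ alters Rayleigh quotients and $|\bB|$ by bounded factors. By homogeneity, we may thus assume that $M$ is the identity and $|\bB|=1$. Then $\Pi$ is tiled by unit cubes, so its energy is at least that of a unit cube. The latter depends continuously on $\bB$. It is positive, because $Pu=0$ implies $B_{jk}u=0$ for all $j,k$.
\end{proof}

\subsection{Thin sectors}
\begin{lemma}[Bonnaillie \cite{Bo}]\label{L:sector}
Consider a plane sector of opening $\alpha$ with unit field. The essential spectrum starts at $\Theta_0$, and eigenfunctions with eigenvalue below $\Theta_0$ decay exponentially. For each $k\ge1$, the $k$-th eigenvalue satisfies $\mu_k(\alpha)/\alpha\to(2k-1)/\sqrt3$ as $\alpha\to0$.
\end{lemma}

We recall the reason for the last statement. In polar coordinates, use the potential $-r\theta\rd r$ and set $\theta=\alpha\vartheta$, $r=s/\sqrt\alpha$. The quadratic form divided by $\alpha$ becomes
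\[
\int_0^\infty\!\!\int_{-1/2}^{1/2}\Big(|(-i\partial_s-s\vartheta)u|^2+\frac{|\partial_\vartheta u|^2}{\alpha^2s^2}\Big)\,s\rd\vartheta\rd s .
\]
As $\alpha$ decreases to $0$, these forms increase to $\int_0^\infty(|u'|^2+\frac{s^2}{12}|u|^2)\,s\rd s$, defined on functions independent of $\vartheta$. The limit is a radial harmonic oscillator with simple eigenvalues $(2k-1)/\sqrt3$. The essential spectra start at $\Theta_0/\alpha$, which tends to infinity, so the eigenvalues converge.

\end{document}
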